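\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\md}{\,\mathrm d}
\newcommand{\GY}{\mathcal{GY}^\infty}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cof}{Cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\title{Relaxation for locking materials with a determinant constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We relax the elastic energy of materials that lock both in tension and in
compression, so that the deformation gradient is confined to the nonconvex set
$K=\{\det F\ge\varepsilon,\ |F|\le\varrho\}$. We prove that every gradient Young
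measure supported in $K$ is generated by deformations with fixed boundary values
whose gradients approach $K$ uniformly. This holds in the plane for all
$\varepsilon$ and $\varrho$, and in every dimension if the locking strain is small.
Apart from countably many parameter values along any monotone curve, the
constraints can be met exactly. We then obtain the relaxation for every
continuous energy density, and characterize weak* lower semicontinuity by
quasiconvexity on $K$. The proofs use two smoothing procedures that respect both
constraints: a parabolic system in the plane, and a heavy-tailed mollification
followed by a correction of the Jacobian in higher dimensions.
\end{abstract}

\section{Introduction}

Let a hyperelastic body occupy a bounded Lipschitz domain $\Omega\subset\R^n$,
$n\ge2$. Its equilibria are sought among the minimizers of
\begin{equation}\label{energy}
J(y):=I(y)-\ell(y),\qquad I(y):=\int_\Omega W(\nabla y)\md x ,
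\end{equation}
where $y:\Omega\to\R^n$ is the deformation, $W$ is the stored energy density and
$\ell$ is the work of the loads. If $W$ has several wells, minimizing sequences
may form microstructure and the infimum need not be attained. The macroscopic
response is then described by the \emph{relaxation} of $I$, and the
microstructure by a gradient Young measure.

A \emph{locking material} \cite{prager,cn} becomes rigid when a measure of strain
reaches a threshold. Bene\v sov\'a, Kru\v z\'ik and Schl\"omerkemper \cite{bks}
study two frame-indifferent thresholds, one for tension and one for compression.
Together they confine $\nabla y$ to
\begin{equation}\label{K}
K=K(\varepsilon,\varrho):=\{F\in\R^{n\times n}:\ \det F\ge\varepsilon,\ |F|\le\varrho\},
\qquad\varepsilon,\varrho>0 .
\end{equation}
The same two invariants are constrained in Gent's model of rubber \cite{gent}.
Under the convex constraint $|F|\le\varrho$ alone, the relaxation was found in
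\cite{wagner,bks}. Under both constraints, minimizers are shown to exist in
\cite{bks} if $W$ is finite and quasiconvex on all of $\R^{n\times n}$, and the
relaxation problem is left open.

The obstacle is that $K$ is not convex, so that cutting off or mollifying an
admissible deformation destroys admissibility. Known methods for determinant
constraints do not overcome this. Convex integration \cite{krw} works in
$W^{1,p}$ with $p<n$. The relaxation theorem of Conti and Dolzmann \cite{cd}
assumes that the envelope is polyconvex. In the plane, the Beltrami equation
\cite{af} controls the distortion but not the Jacobian, and the cut-off of
Bene\v sov\'a and Kru\v z\'ik \cite{bk} enlarges the bi-Lipschitz constant by a
fixed amount. A locking constraint does not tolerate such a loss.

What is needed is a sharp truncation theorem. M\"uller \cite{mueller}, refining
\cite{zhang}, proved that gradients approaching a compact convex set in $L^1$ can
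be modified so as to approach it uniformly, and asked whether quasiconvexity of
the set suffices. Campos Cordero, Kalayanamit and Kristensen \cite{ckk} recently
showed that it does not, even for polyconvex sets. They also obtained positive
answers for several classes, among them sets of conformal matrices and quasiconvex
sets of $2\times2$ matrices of affine dimension at most two. To our knowledge no
result of this kind was available for \eqref{K}.

In Section~\ref{sec:relax} we prove sharp truncation for Young measures supported
in $K$ and solve the relaxation problem. Both rest on a way to smooth a
deformation at a given scale without leaving $K$. In Section~\ref{sec:plane} we
achieve this in the plane by the parabolic system
\[
\partial_tu=\frac{\cof U}{\tr U}:\nabla^2u,\qquad U=(\nabla u^\top\nabla u)^{1/2}.
\]
On area-preserving maps it reduces to the mean curvature flow studied by Wang
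\cite{wang}. We show that, for arbitrary Jacobians, it preserves \emph{both}
inequalities in \eqref{K}. In Section~\ref{sec:small} we treat all dimensions when
$K$ is close to a multiple of $\mathrm{SO}(n)$. There we mollify with a slowly
decaying kernel and restore the Jacobian by a flow in the manner of Moser
\cite{moser}. Geometric rigidity \cite{fjm} shows that the gain from Jensen's
inequality pays for the correction at every point.

\medskip\noindent
In summary, for $n=2$ and all parameters, and for $n\ge3$ and small locking
strains, we
\begin{itemize}
\item generate every gradient Young measure supported in $K$ with an arbitrarily
small pointwise violation of the constraints (Theorem~\ref{thm:main});
\item identify the relaxation under the exact constraints, with Dirichlet data and
for every $W\in C(K)$, outside a countable set of parameter values
(Theorem~\ref{thm:exact});
\item derive an infimum formula and characterize lower semicontinuity by
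quasiconvexity on $K$, again outside a countable set (Proposition~\ref{prop:qc}).
\end{itemize}
Large locking strains in dimension $n\ge3$ are not covered.

\section{Preliminaries}

We write $|F|$ for the Frobenius norm, $|E|$ for Lebesgue measure, $(f)_B$ for the
mean of $f$ over $B$, and $\mathrm{GL}^+(n)$ for the matrices with positive
determinant. The violation of the constraints is measured by
\[
L(F):=(\varepsilon-\det F)_++(|F|-\varrho)_+ .
\]
The set $K$ has interior points exactly when $\varrho^2>n\varepsilon^{2/n}$. With a
constant $\delta_n>0$ that depends only on $n$ and is fixed in
Section~\ref{sec:small}, we assume throughout that
\begin{equation}\label{H}
\varrho^2>n\varepsilon^{2/n},\qquad\text{and}\qquad
n=2\ \text{ or }\ \varrho^2<(n+\delta_n^2)\,\varepsilon^{2/n}.
\end{equation}

\medskip\noindent{\bf Gradient Young measures.}
Let $\GY$ be the set of Young measures $\nu=\{\nu_x\}_{x\in\Omega}$ generated by
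gradients of bounded sequences in $W^{1,\infty}(\Omega;\R^n)$, and let $\bar\nu$
be the barycenter. As in \cite{bks}, a bounded sequence $y_k$
\emph{$Y$-converges} to $(y,\nu)$ if $y_k\to y$ uniformly and $\nabla y_k$
generates $\nu$. Let $\mathcal H(K)$ be the set of probability measures $\mu$ on
$K$ with $f(\bar\mu)\le\av{\mu,f}$ for all quasiconvex $f:\R^{n\times n}\to\R$.
This set is weakly* compact. Testing with $-\det$ and $|\cdot|$ gives $\bar\mu\in K$.

\begin{theorem}[\cite{kp}]\label{thm:kp}
A Young measure $\nu$ supported in $K$ belongs to $\GY$ if and only if $\bar\nu$
is a gradient and $\nu_x\in\mathcal H(K)$ for a.e.\ $x$. Every
$\mu\in\mathcal H(K)$ is generated on any ball by $\bar\mu+\nabla\varphi_j$, where
$\varphi_j$ is bounded in $W_0^{1,\infty}$ and tends to zero uniformly.
\end{theorem}

\medskip\noindent{\bf Planar bi-Lipschitz maps.}
Besides standard facts on the Beltrami equation \cite{aim}, we use two results.

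\begin{theorem}[\cite{tv}]\label{thm:tv}
If a quasiconformal homeomorphism $f$ of $\R^2$ is $M$-bi-Lipschitz on a closed
set $X$, then $f|_X$ extends to an $M'$-bi-Lipschitz homeomorphism of $\R^2$. Here
$M'$ depends only on $M$ and the distortion of $f$.
\end{theorem}

\begin{theorem}[\cite{dp}]\label{thm:dp}
An orientation-preserving $M$-bi-Lipschitz map of a square that is affine on the
boundary is a limit, uniformly and in $W^{1,1}$, of finitely piecewise affine
$CM^4$-bi-Lipschitz maps with the same boundary values.
\end{theorem}

\medskip\noindent{\bf Rigidity and parabolic estimates.}
By \cite{fjm}, for $u\in W^{1,2}(D;\R^n)$ there is $R\in\mathrm{SO}(n)$ with
\begin{equation}\label{fjm}
\int_D|\nabla u-R|^2\le C\int_D\dist^2(\nabla u,\mathrm{SO}(n)),
\end{equation}
where $C$ is uniform over ellipsoids $D$ of bounded eccentricity.

Let $P=\partial_t-\dv(b\nabla)$ on $\R^2$, with $b$ symmetric, bounded and
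uniformly positive. Its fundamental solution is bounded above and below by
Gaussians $Ct^{-1}e^{-c|z|^2/t}$, with constants depending only on the bounds for
$b$ \cite{aronson}. Bounded solutions of $Pf=0$ on $\R^2\times(-\infty,0]$ are
constant, by Nash's H\"older estimate \cite{nash}. Finally, let $\Sigma_t$, $t<0$,
be a mean curvature flow of entire graphs in $\R^4$ with bounded slope and
curvature. Huisken's formula \cite{huisken} (see \cite{wang2} for higher
codimension) says that
\begin{equation}\label{huisken}
\Theta(t):=\frac1{4\pi|t|}\int_{\Sigma_t}e^{-|X|^2/(4|t|)}\md\mathcal H^2
\end{equation}
is nonincreasing, and is constant only if $\Sigma_t=\sqrt{|t|}\,\Sigma_{-1}$.

\section{Relaxation under both locking constraints}\label{sec:relax}

Let $\Gamma\subset\partial\Omega$ be arbitrary, let $y_0\in W^{1,\infty}(\Omega;\R^n)$,
and let $\ell$ be a continuous linear functional on $C(\overline\Omega;\R^n)$. For
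$W\in C(K)$ we wish to minimize $J$ over
\[
\mathcal A:=\{y\in W^{1,\infty}(\Omega;\R^n):\ \nabla y\in K\text{ a.e.},\ y=y_0\text{ on }\Gamma\}.
\]
The relaxed problem is to minimize
$\bar J(y,\nu):=\int_\Omega\av{\nu_x,W}\md x-\ell(y)$ over
\[
\mathcal R:=\{(y,\nu):\ \nu\in\GY,\ \operatorname{supp}\nu\subset K,\ \bar\nu=\nabla y,\ y=y_0\text{ on }\Gamma\}.
\]
For $A\in K$ we put
\begin{align*}
W^{\rm rel}(A)&:=\min\{\av{\mu,W}:\ \mu\in\mathcal H(K),\ \bar\mu=A\},\\
W^{\inf}(A)&:=\inf\big\{(W(A+\nabla\varphi))_\Omega:\ \varphi\in W_0^{1,\infty}(\Omega;\R^n),\ A+\nabla\varphi\in K\text{ a.e.}\big\}.
\end{align*}

\begin{theorem}\label{thm:main}
Assume \eqref{H}. Let $\nu\in\GY$ be supported in $K$, with $\bar\nu=\nabla y$.
Then there are Lipschitz maps $y_k$, equal to $y$ near $\partial\Omega$, which
$Y$-converge to $(y,\nu)$ and satisfy $\|L(\nabla y_k)\|_{L^\infty(\Omega)}\to0$.
\end{theorem}

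We call $(\varepsilon,\varrho)$ \emph{regular} if every element of $\mathcal R$ is
the $Y$-limit of a sequence in $\mathcal A$. This property does not involve $W$ or $\ell$.

\begin{theorem}\label{thm:exact}
Let $t\mapsto(\varepsilon_t,\varrho_t)$ be a curve in the range \eqref{H}, with
$\varepsilon_t$ strictly decreasing and $\varrho_t$ strictly increasing. Then
$(\varepsilon_t,\varrho_t)$ is regular for all but countably many $t$. If
$\Gamma=\emptyset$, every pair in \eqref{H} with $\varrho^n/\varepsilon$ outside a
countable set is regular. For a regular pair and every $W\in C(K)$ the following hold.

{\rm(i)} If $\Gamma\ne\emptyset$ and $\mathcal A\neq\emptyset$, then
$\inf_{\mathcal A}J=\min_{\mathcal R}\bar J$, and the minimizers of $\bar J$ are
exactly the $Y$-limits of minimizing sequences of $J$.

{\rm(ii)} For every $y\in\mathcal A$,
\[
\inf\Big\{\liminf_{k\to\infty}I(y_k):\ y_k\in\mathcal A,\ y_k\overset{*}{\rightharpoonup}y\Big\}
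=\int_\Omega W^{\rm rel}(\nabla y)\md x .
\]
\end{theorem}

\begin{proposition}\label{prop:qc}
For all pairs in \eqref{H} with $\varrho^n/\varepsilon$ outside a countable set,
and every $W\in C(K)$, we have $W^{\rm rel}=W^{\inf}$ in the interior of $K$.
Moreover, $I$ is weakly* lower semicontinuous on $\{y:\nabla y\in K\text{ a.e.}\}$
if and only if $W=W^{\inf}$ in the interior of $K$.
\end{proposition}

\begin{remark}
No parameters are excluded if $W$ is continuous and quasiconvex in an open set
$\mathcal U\supset K$, with test gradients restricted to $\mathcal U$. Indeed,
Theorem~\ref{thm:main} with affine $y$ gives $W(\bar\mu)\le\av{\mu,W}$ for all
$\mu\in\mathcal H(K)$. Hence $I$ is weakly* lower semicontinuous on $\mathcal A$,
and $J$ has a minimizer if $\Gamma$ and $\mathcal A$ are nonempty.
\end{remark}

The key to these results is the following statement, proved in
Sections~\ref{sec:plane} and~\ref{sec:small}.

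\begin{proposition}\label{prop:smooth}
Assume \eqref{H}. For $M\ge1$ and $\eta>0$ there are $\theta,R,C>0$ with the
following property. Let $u:\R^n\to\R^n$ be $M$-Lipschitz. If $n=2$, assume also
that $u$ is $M$-bi-Lipschitz, orientation preserving, and affine outside a compact
set. Then there is $v\in C^1(\R^n\times(0,\infty);\R^n)$ such that
$|\nabla_xv|+|\partial_rv|\le C$, $|v(x,r)-u(x)|\le Cr$, and
\begin{equation}\label{good}
L(\nabla_xv(x,r))\le\eta\qquad\text{whenever}\quad(L(\nabla u))_{B(x,Rr)}\le\theta .
\end{equation}
\end{proposition}

We now let the scale $r$ depend on $x$. Smoothing at a variable scale also
underlies the truncation results in \cite{mueller,ckk}.

\begin{lemma}\label{lem:trunc}
Let $u$ be as in Proposition~\ref{prop:smooth}, with $\lambda:=\int_{\R^n}L(\nabla u)<\infty$.
There is a Lipschitz map $z$ with $L(\nabla z)\le2\eta$ a.e.\ and
$|\{z\ne u\}|\le C\lambda$. It equals $u$ at all points whose distance from the
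support of $L(\nabla u)$ exceeds $C\lambda^{1/n}$. The constant $C$ does not depend on $u$.
\end{lemma}

\begin{proof}
We may assume $\theta\le\eta$. Call $(x',r')$ \emph{bad} if
$(L(\nabla u))_{B(x',Rr')}>\theta$. Then $r'\le C\lambda^{1/n}$. For small
$\kappa\le1/R$ define the $\kappa$-Lipschitz function
\[
r(x):=\sup\{(2r'-\kappa|x-x'|)_+:\ (x',r')\text{ bad}\},\qquad\sup\emptyset:=0 .
\]
Put $z(x):=v(x,r(x))$, where $v(\cdot,0):=u$. If $r(x)>0$, then $(x,r(x))$ is not
bad, since otherwise $r(x)\ge2r(x)$. On $\{r>0\}$ we have
$\nabla z=\nabla_xv+\partial_rv\otimes\nabla r$, so $L(\nabla z)\le\eta+C\kappa\le2\eta$
there. If $r(x)=0$, no pair $(x,r')$ is bad. Hence $\nabla z=\nabla u$ and
$L(\nabla u)\le\theta$ a.e.\ on $\{r=0\}$. Finally, $\{r>0\}$ is the union of the
balls $B=B(x',2r'/\kappa)$ over bad pairs. Each satisfies
$|B|\le C\int_BL(\nabla u)$, and the Vitali covering lemma gives the remaining claims.
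\end{proof}

\begin{remark}
Let $n\ge3$. Zhang's lemma \cite{zhang} reduces any sequence with
$\int_{\R^n}\dist(\nabla u_j,K)\to0$ to a uniformly Lipschitz one. So
Lemma~\ref{lem:trunc} answers M\"uller's question affirmatively for $K$ under \eqref{H}.
\end{remark}

\begin{lemma}\label{lem:local}
Let $A\in K$, let $O\subset\R^n$ be open with bounded complement, and let
$E\subset O$ be closed. Let $u_j:\R^n\to\R^n$ be uniformly Lipschitz, equal to $Ax$
outside a fixed ball, and uniformly convergent to $Ax$. Assume that
$\nabla u_j\in K$ a.e.\ in $O$ and $\int L(\nabla u_j)\to0$. Then for $\eta>0$ and
large $j$ there are Lipschitz maps $z_j$ with $L(\nabla z_j)\le\eta$ a.e.,
$z_j=u_j$ on $E$, and $\nabla z_j-\nabla u_j\to0$ in measure.
\end{lemma}

\begin{proof}
For $n\ge3$ apply Lemma~\ref{lem:trunc}. Let $n=2$. We may assume that $E$ contains
the exterior of a ball. Let $E_1,E_2$ be the closed $\tau$- and
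$2\tau$-neighborhoods of $E$, with $\tau$ so small that $E_2\subset O$. It suffices
to find uniformly bi-Lipschitz maps $\tilde u_j$ with $\tilde u_j=u_j$ on $E_1$ and
$\nabla\tilde u_j-\nabla u_j\to0$ in measure, because Lemma~\ref{lem:trunc} then
applies to $\tilde u_j$.

We begin as in \cite{af}. Put $\mu_j:=\bar\partial u_j/\partial u_j$ where
$\det\nabla u_j\ge\varepsilon/2$, and $\mu_j:=0$ elsewhere. Then $|\mu_j|\le k<1$.
The functions $e_j:=\mu_j\partial u_j-\bar\partial u_j$ are uniformly bounded and
vanish outside sets whose measure tends to zero. Let $\mathcal B$ and $\mathcal C$
be the Beurling and Cauchy transforms. Choose $q<2<p$ such that $k\|\mathcal B\|<1$
on $L^q$ and $L^p$. Then $\psi_j:=\mathcal C(\mathrm{Id}-\mu_j\mathcal B)^{-1}e_j$
tends to zero uniformly, and $\nabla\psi_j\to0$ in $L^2$. The map $w_j:=u_j+\psi_j$
solves $\bar\partial w_j=\mu_j\partial w_j$ and stays at a bounded distance from
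$Ax$. It is therefore a quasiconformal homeomorphism.

In $O$ the map $u_j$ solves the same equation. So $\phi_j:=u_j\circ w_j^{-1}$ is
holomorphic in $w_j(O)$, and $\phi_j-\mathrm{id}\to0$ uniformly. Take a smooth
$\chi$ supported in $AO$ with $\chi=1$ near $AE_2$. By Cauchy's estimates,
$\Phi_j:=\mathrm{id}+\chi(\phi_j-\mathrm{id})$ satisfies $\nabla\Phi_j\to\mathrm{Id}$
uniformly. For large $j$ the maps $f_j:=\Phi_j\circ w_j$ are thus uniformly
quasiconformal and equal to $u_j$ on $E_2$, and $\nabla f_j-\nabla u_j\to0$ in $L^2$.

The functions $\beta_j:=\dist(\det\nabla f_j,[\varepsilon,\varrho^2])$ vanish on
$E_2$ and tend to zero in $L^1$. Consider the closed sets
\[
X_j:=\{x:\ (\beta_j)_{B(x,s)}\le\varepsilon/2\ \text{ for all }s>0\}.
\]
They contain $E_1$ for large $j$, and $|\R^2\setminus X_j|\to0$ by the maximal
inequality. For $x\in X_j$ and $s>0$ the area of $f_j(B(x,s))$ is comparable to
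$s^2$. By quasisymmetry, $|f_j(x')-f_j(x)|$ is comparable to $|x'-x|$ for all
$x'$. Theorem~\ref{thm:tv} now provides $\tilde u_j$ with $\tilde u_j=f_j$ on $X_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta>0$ and a finite set $\mathcal F\subset C_0(\R^{n\times n})$. We claim that
for a.e.\ $x_0\in\Omega$ and all sufficiently small balls $B=B(x_0,s)$ there is
$z\in y+W_0^{1,\infty}(B;\R^n)$ with
\begin{equation}\label{claim}
L(\nabla z)\le\eta\ \text{ a.e.\ in }B,\qquad
\big|(f(\nabla z))_B-(\av{\nu_x,f})_B\big|\le\eta\quad\text{for }f\in\mathcal F .
\end{equation}
Granting this, use Vitali's theorem to cover $\Omega$, up to measure $\eta$, by
finitely many disjoint such balls of radii at most $\eta$ with closures in
$\Omega$. Replace $y$ by $z$ in each of them. This changes $y$ by at most $C\eta$.
Letting $\eta\to0$ while $\mathcal F$ exhausts a dense sequence proves the theorem.

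Let $x_0$ be a Lebesgue point of $\nabla y$ and of $\av{\nu_x,f}$, $f\in\mathcal F$,
such that $\nu_{x_0}\in\mathcal H(K)$ has barycenter $A:=\nabla y(x_0)$. Let
$s_j\to0$ be arbitrary and put $\hat y_j(x):=(y(x_0+s_jx)-y(x_0))/s_j$. Then
$\hat y_j\to Ax$ locally uniformly and in $W^{1,1}_{\rm loc}$. For small $\gamma>0$
take $\varphi_j\in W_0^{1,\infty}(B(0,1-2\gamma);\R^n)$ from Theorem~\ref{thm:kp}
for $\mu=\nu_{x_0}$. Take $\chi\in C_c^\infty(\{1-2\gamma<|x|<2\})$ equal to one on
$O_1:=\{1-\gamma<|x|<1+\gamma\}$. Lemma~\ref{lem:local} applies to
\[
u_j:=Ax+\varphi_j+\chi(\hat y_j-Ax),\qquad O:=O_1\cup\{|x|>2\},\qquad E:=\partial B(0,1).
\]
The resulting maps satisfy $z_j=\hat y_j$ on $\partial B(0,1)$ and
$\lim_j(f(\nabla z_j))_{B(0,1)}=\av{\nu_{x_0},f}+O(\gamma)$. For small $\gamma$,
scaling back gives \eqref{claim} for $s=s_j$ and large $j$. Since $s_j$ was
arbitrary, the claim follows.
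\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $(X_t)$ be an increasing family of subsets of a space with a countable base.
If $t$ differs from $\inf\{s:X_s\cap\mathcal U\ne\emptyset\}$ for every basic open
set $\mathcal U$, then
\begin{equation}\label{leftcont}
X_t\subset\overline{\textstyle\bigcup_{s<t}X_s}.
\end{equation}
So \eqref{leftcont} holds for all but countably many $t$. Apply this to the sets
$\mathcal R_t$, with $t$ in a compact interval. The topology is that of uniform
convergence for $y$ and weak* convergence for $\nu$, which is separable and
metrizable here. Identify $y$ with $(y,\delta_{\nabla y})$. For $s<t$,
Theorem~\ref{thm:main} shows that $\mathcal R_s$ lies in the closure of
$\mathcal A_t$. Hence \eqref{leftcont} implies regularity. If $\Gamma=\emptyset$,
the scaling $y\mapsto cy$ shows that regularity depends only on $\varrho^n/\varepsilon$.

Every bounded sequence in $\mathcal A$ has a subsequence that $Y$-converges to an
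element of $\mathcal R$, and $J$ converges to $\bar J$ along it. With regularity,
this proves (i). It also shows that the left-hand side in (ii) is the infimum of
$\int_\Omega\av{\nu_x,W}\md x$ over $(y,\nu)\in\mathcal R$. Since $\mathcal H(K)$
is compact, the minimizer $\mu_A$ in the definition of $W^{\rm rel}(A)$ can be
chosen as a Borel function of $A$. By Theorem~\ref{thm:kp}, the infimum is attained
at $\nu_x:=\mu_{\nabla y(x)}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qc}]
Filling $\Omega$ with small copies of a test map shows that $W^{\rm rel}\le W^{\inf}$,
and that lower semicontinuity implies $W=W^{\inf}$. Now apply \eqref{leftcont} to
$X_t=\mathcal H(K(\varepsilon_t,\varrho_t))$ and use scaling. Outside a countable
set of ratios $\varrho^n/\varepsilon$, each $\mu\in\mathcal H(K)$ is then a limit of
measures $\mu_k\in\mathcal H(K_k)$, where $K_k\subset\operatorname{int}K$ are sets
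of the form \eqref{K} satisfying \eqref{H}. Put $A_k:=\bar\mu_k$ and $A:=\bar\mu$.
Theorem~\ref{thm:main} gives $W^{\inf}(A_k)\le\av{\mu_k,W}$.

If $W=W^{\inf}$ in $\operatorname{int}K$, we obtain $W(A)\le\av{\mu,W}$ in the
limit, which gives lower semicontinuity. For general $W$, let
$A\in\operatorname{int}K$ and $\chi\in C_c^\infty(\Omega)$. The gradient of
$Ax+\chi(A_k-A)x$ lies in $K$ for large $k$. Inserting copies of test maps for
$A_k$ where $\chi=1$ gives $W^{\inf}(A)\le\liminf_kW^{\inf}(A_k)\le\av{\mu,W}$.
Hence $W^{\inf}(A)\le W^{\rm rel}(A)$.
\end{proof}

\section{Smoothing under locking constraints in the plane}\label{sec:plane}

Write $F\in\mathrm{GL}^+(2)$ as $F=R_\vartheta U$, with $R_\vartheta$ the rotation
by $\vartheta$ and $U$ positive definite. Put $d:=\det F$, $w:=|F|^2/2$ and
$S:=\tr U=(|F|^2+2d)^{1/2}$. With summation over repeated indices, we consider
\begin{equation}\label{flow}
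\partial_tu=a^{ij}(\nabla u)\,\partial_{ij}u,\qquad
a(F):=\frac{\cof U}{S}=\mathrm{Id}-\frac{F^\top F+d\,\mathrm{Id}}{S^2}.
\end{equation}
The system is invariant under rotations of the domain and of the target, under
parabolic rescaling, and under $u\mapsto cu$. If $d\equiv1$, then
$a=(\mathrm{Id}+F^\top F)^{-1}$ and the graph of $u$ moves by mean curvature.

\begin{lemma}\label{lem:ident}
Let $u$ be a smooth solution of \eqref{flow} such that each $u(\cdot,t)$ is a
diffeomorphism of $\R^2$ and $F=\nabla u$ stays in a compact subset of
$\mathrm{GL}^+(2)$. Regard $d$ and $w$ as functions of $z=u(x,t)$ and $t$, and put
$P:=\partial_t-\dv_z(b\nabla_z)$ with $b:=FaF^\top$. Then
\begin{equation}\label{ident}
P(1/d)=0,\qquad P\,e^{\Lambda w}\le-c\,|\nabla_x^2u|^2,
\end{equation}
where $\Lambda,c>0$ depend only on the compact set.
\end{lemma}

\begin{proof}
At a given point we may assume $F=\operatorname{diag}(\lambda_1,\lambda_2)$ with
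$\lambda_i>0$, so that $a=\operatorname{diag}(\lambda_2,\lambda_1)/S$. Subscripts on
$u=(u^1,u^2)$ denote derivatives. At this point
\[
\partial_kd=\lambda_2u^1_{1k}+\lambda_1u^2_{2k},\qquad
S\,\partial_k\vartheta=u^2_{1k}-u^1_{2k}.
\]
Comparing components gives, with $\nabla^\perp=(-\partial_2,\partial_1)$,
\[
d\,F^{-1}\partial_tu=a\nabla_xd+d\,\nabla_x^\perp\vartheta .
\]
This identity is invariant under rotations, so it holds everywhere. Since
$\nabla_x=F^\top\nabla_z$ and $F\nabla_x^\perp=d\,\nabla_z^\perp$, it reads
$\partial_tu/d=-b\nabla_z(1/d)+\nabla_z^\perp\vartheta$. The density $1/d$ satisfies
the continuity equation with velocity $\partial_tu$. Therefore $P(1/d)=0$.

Differentiating \eqref{flow} gives $\partial_tw-a^{ij}\partial_{ij}w=-Q$, where
\[
Q:=a^{ij}u^\alpha_{ik}u^\alpha_{jk}-u^\alpha_k\,(\partial_ka^{ij})\,u^\alpha_{ij}
\]
is a quadratic form in $\nabla^2u$ with coefficients depending on $F$. Suppose that
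$\nabla w=0$ at our point. Then there are numbers $r,s,r',s'$ with
\[
(u^1_{11},u^2_{12},u^1_{22})=(\lambda_2s,-\lambda_1s,r),\qquad
(u^2_{22},u^1_{12},u^2_{11})=(\lambda_1s',-\lambda_2s',r').
\]
From the formula for $a$ we get
\[
\partial_1a^{11}=-\partial_1a^{22}=-\frac{|F|^2s}{S^2},\qquad
\partial_2a^{12}=-\frac{\lambda_1(r-\lambda_2s)}{S^2},
\]
and the formulas obtained by exchanging the indices and replacing $(r,s)$ by
$(r',s')$. The variables $(r,s)$ thus contribute
$\big(\lambda_2|F|^2s^2+\lambda_1r^2+\lambda_1^3s^2\big)/S$ to the first term of
$Q$. To $u^\alpha_k(\partial_ka^{ij})u^\alpha_{ij}$ they contribute
\[
\lambda_1\partial_1a^{11}(\lambda_2s-r)-2\lambda_1\lambda_2s\,\partial_2a^{12}
=\lambda_1s(r-\lambda_2s).
\]
There are no mixed terms, and we arrive at
\[
SQ=\lambda_1(r^2-Srs+S^2s^2)+\lambda_2^3s^2+\lambda_2(r'^2-Sr's'+S^2s'^2)+\lambda_1^3s'^2 .
\]
So $Q$ is positive definite on the subspace $\nabla w=0$. By compactness,
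$Q\ge c|\nabla^2u|^2-C|\nabla w|^2$ in general.

By \eqref{flow} and the chain rule, $\partial_t-a:\nabla_x^2$ becomes
$\partial_t-b:\nabla_z^2$ in the variables $(z,t)$. Since
$|\nabla b|\le C|\nabla^2u|$, Young's inequality gives
$Pw\le-c|\nabla^2u|^2+C|\nabla w|^2$. Taking $\Lambda$ large absorbs the last term.
\end{proof}

\begin{lemma}\label{lem:global}
Let $u_0:\R^2\to\R^2$ be smooth, with a doubly periodic gradient taking values in
$K':=K(\varepsilon',\varrho')$. Then \eqref{flow} has a smooth solution for all
$t\ge0$ with $u(\cdot,0)=u_0$. It satisfies $\nabla u\in K'$,
$|\nabla^2u|\le C/\sqrt t$, and
\begin{equation}\label{gauss}
L(\nabla u(x,t))\le\frac Ct\int_{\R^2}e^{-|x-x'|^2/(Ct)}L(\nabla u_0(x'))\md x'.
\end{equation}
The constant $C$ depends only on $\varepsilon,\varrho,\varepsilon',\varrho'$.
\end{lemma}

\begin{proof}
The system is strictly parabolic, so a smooth solution with periodic gradient exists
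for a short time. Each $u(\cdot,t)$ is a proper local diffeomorphism, hence a
diffeomorphism. By \eqref{ident} and the maximum principle, $\nabla u$ remains in
$K'$. In particular the maps $u(\cdot,t)$ are uniformly bi-Lipschitz. Each component
of $u$ solves a linear uniformly parabolic equation, so comparison with paraboloids gives
\begin{equation}\label{half}
|u(x,t)-u(x,t')|\le C|t-t'|^{1/2}.
\end{equation}
A bound on $\nabla^2u$ makes $a(\nabla u)$ H\"older continuous, and Schauder
estimates then bound all higher derivatives. Global existence therefore follows from
the estimate $|\nabla^2u|\le C/\sqrt t$.

Suppose this estimate fails along a sequence of solutions on compact time intervals.
Rescale parabolically at points where $\sqrt t\,|\nabla^2u|$ is maximal, so that the
Hessian has norm one there. In the limit we obtain a smooth solution $u$ on
$\R^2\times(-\infty,0]$ with bounded Hessian, $\nabla u\in K'$, $u(0,0)=0$ and
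$\nabla^2u(0,0)\ne0$. The function $1/d$ is a bounded solution of $Pf=0$, so it is
constant. After multiplying $u$ by a constant we have $d\equiv1$, and the graphs
$\Sigma_t$ of $u(\cdot,t)$ move by mean curvature.

As $e^{\Lambda w}$ is bounded, \eqref{ident}, Duhamel's formula and the Gaussian
lower bound yield
\[
\int_{-\infty}^0\frac1{|t|}\int_{\R^2}e^{-C|z|^2/|t|}\,|\nabla_x^2u|^2\md z\md t<\infty .
\]
So the inner integral tends to zero along a sequence $t_k\to-\infty$. By
\eqref{half}, the maps $u_k(x):=|t_k|^{-1/2}u(|t_k|^{1/2}x,t_k)$ are locally bounded,
and $\nabla^2u_k\to0$ in $L^2_{\rm loc}$. A subsequence converges in
$W^{1,2}_{\rm loc}$ to an affine map. The Gaussian area of a plane is at most one,
so $\lim_k\Theta(t_k)\le1$ in \eqref{huisken}. On the other hand $\Theta(t)\to1$ as
$t\to0$, because the flow is smooth at the origin. Hence $\Theta\equiv1$, and
$u(x,t)=\lambda^{-1}u(\lambda x,\lambda^2t)$ for all $\lambda>0$. Letting
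$\lambda\to0$ gives $\nabla^2u\equiv0$, a contradiction.

Finally, by \eqref{ident} the function
\[
(1/d-1/\varepsilon)_++\big(e^{\Lambda w}-e^{\Lambda\varrho^2/2}\big)_+
\]
is a subsolution for $P$. On $K'$ it is comparable to $L(F)$. The Gaussian upper
bound gives \eqref{gauss} in the variable $z$. We return to $x$ using \eqref{half}
and the bi-Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth} for $n=2$]
We first approximate $u$, uniformly and in $W^{1,1}_{\rm loc}$, by smooth maps that
equal $u$ outside a compact set and have gradients in a set $K'$ depending only on
$M$. By Theorem~\ref{thm:dp} we may assume that $u$ is finitely piecewise affine. We
then smooth it in the spirit of \cite{mcp}.

Near a vertex, after translations, $u(re^{i\phi})=re^{\alpha(\phi)+i\beta(\phi)}$,
where $|\alpha|$, $|\alpha'|$, $|\beta-\phi|$, $\beta'$ and $1/\beta'$ are bounded in
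terms of $M$. In a tiny disc replace $(\alpha,\beta)$ by
$(1-\tau)(\alpha,\beta)+\tau(0,\phi)$, where $\tau=\tau(\log r)$ passes slowly from
$0$ to $1$ as $r$ decreases. The gradient stays in a compact subset of
$\mathrm{GL}^+(2)$ depending only on $M$, and the new map is a translation near the
vertex. Its gradient jumps only across disjoint segments. The two one-sided limits
differ by a matrix of rank at most one, so the determinant is affine on the segment
joining them. Mollification at a sufficiently small scale now gives the required maps.

Extend the differences between these maps and the affine part of $u$ periodically,
with periods tending to infinity, and apply Lemma~\ref{lem:global}. A subsequence of
the solutions converges smoothly on compact subsets of $\R^2\times(0,\infty)$. The
limit $\hat u$ attains the initial value $u$, and satisfies \eqref{half},
$|\partial_t\hat u|\le C/\sqrt t$, and \eqref{gauss} with $u_0=u$. Put
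$v(x,r):=\hat u(x,r^2)$. The bounds on $v$ follow. If
$(L(\nabla u))_{B(x,Rr)}\le\theta$, then \eqref{gauss} gives
$L(\nabla_xv(x,r))\le CR^2\theta+Ce^{-R^2/C}$. Choose first $R$ and then $\theta$.
\end{proof}

\begin{remark}
For $n=2$, Theorem~\ref{thm:main} also holds for $K\cap\{\det F\le\varepsilon_1\}$,
$\varepsilon_1\ge\varepsilon$, with $(\det F-\varepsilon_1)_+$ added to $L$. One only
needs to observe that $(1/\varepsilon_1-1/d)_+$ is a subsolution too. The case
$\varepsilon_1=\varepsilon$ is the constraint of the incompressible Gent model in plane strain.
\end{remark}

\section{Smoothing under locking constraints for small strains}\label{sec:small}

By scaling we assume $\varepsilon=1$ and $\varrho^2=n+\delta^2$, with $\delta<\delta_n$ small. Put
\[
\Phi(H):=\tr H-\log\det H .
\]
For $F\in K$ and $H=F^\top F$ we have $n\le\Phi(H)\le|F|^2\le n+\delta^2$. Consequently
\begin{equation}\label{small}
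|H-\mathrm{Id}|\le C\delta,\qquad0\le\varrho^2-|F|^2\le\delta^2,\qquad1\le\det F\le1+\delta^2 .
\end{equation}
Where $|H-\mathrm{Id}|\le C\delta$, we have $|D\Phi|\le C\delta$ and $D^2\Phi\ge1/2$.

Fix a radial mollifier $\omega\in C_c^\infty(B(0,1))$, positive on
$\overline{B(0,1/2)}$, and put $\zeta(x):=x\omega(x)$. We use the notation
$\omega_t:=t^{-n}\omega(\cdot/t)$, so that $\partial_t\omega_t=-\dv\zeta_t$. For an
integer $m\ge4$ let
\[
T:=2^m,\qquad\gamma_k:=2^{-k/2},\qquad p:=Z^{-1}\sum_{k=0}^m\gamma_k\,\omega_{2^k},\qquad
Z:=\sum_{k=0}^m\gamma_k\in[1,4].
\]
Let $u:\R^n\to\R^n$ be Lipschitz and $F:=\nabla u$. The defect of the Jacobian under mollification is
\[
h:=(\det F)*p-\det(F*p).
\]
We remove it by Moser's method \cite{moser}, applied along a smoothing of the density
as in \cite{km}. For $0\le t\le T$ put
\[
f_t:=1-h*\omega_t,\qquad\xi_t:=-\frac{h*\zeta_t}{\beta(f_t)},
\]
where $f_0=1-h$, and $\beta\ge1/4$ is smooth with $\beta(s)=s$ for $s\ge1/2$. Let
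$X_t$ be the flow of $\xi_t$ with $X_0=\mathrm{id}$, and define
\[
\mathcal Su:=(u*p)\circ X_T^{-1}.
\]
If $|h|\le1/2$, then $\partial_tf_t+\dv(f_t\xi_t)=0$, and therefore
\begin{equation}\label{mass}
f_T(X_T)\det\nabla X_T=1-h .
\end{equation}

\begin{lemma}\label{lem:entire}
There are $\delta_n,C>0$, depending only on $n$, such that for $\delta<\delta_n$
every $u$ with $\nabla u\in K$ a.e.\ in $\R^n$ satisfies
$L(\nabla\mathcal Su)\le C\gamma_m$ everywhere.
\end{lemma}

\begin{proof}
By translation invariance it suffices to estimate
$\tilde F:=\nabla\mathcal Su(X_T(0))$. All constants depend only on $n$. Write
$\av{g}:=\int gp$ and $\Var g:=\av{|g-\av g|^2}$, and put $H:=F^\top F$, $d:=\det F$.
Let $B_k:=B(0,2^{k+3})$, $A_k:=(F)_{B_k}$, and
\[
V_k:=(|F-A_k|^2)_{B_k},\qquad\mathcal V:=\sum_{k\ge0}\gamma_kV_k,\qquad
\sigma_j:=\sum_{i\ge j}2^{-3(i-j)/4}V_i .
\]
Telescoping gives $(|F-A_j|^2)_{B_k}^{1/2}\le C\sum_{i=j}^kV_i^{1/2}$ for $k\ge j$.
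Summing geometric series, we find
\begin{equation}\label{sums}
(|F-A_j|^2)_{B_k}\le C2^{3(k-j)/4}\sigma_j,\qquad
\sum_{j\ge0}\gamma_j\sigma_j+\sum_{k\ge0}\gamma_k(|F-A_0|^2)_{B_k}\le C\mathcal V .
\end{equation}

\emph{Step 1: rigidity.} Let $\bar U:=\av H^{1/2}$. Then
$\dist(F\bar U^{-1},\mathrm{SO}(n))\le C|H-\av H|$. Applying \eqref{fjm} to
$u\circ\bar U^{-1}$ on $\bar UB_k$ gives $V_k\le C(|H-\av H|^2)_{B_k}\le C\delta^2$.
Moreover $p\ge c\sum_{k\le m-4}\gamma_k|B_k|^{-1}1_{B_k}$. Together with \eqref{sums}, this gives
\begin{equation}\label{rigid}
\mathcal V+\sigma_j\le C\delta^2,\qquad\Var F\le C\mathcal V,\qquad
\mathcal V\le C\Var H+C\gamma_m .
\end{equation}

\emph{Step 2: the defect.} For $A=A_j$ write $u=Ax+\varphi$ and $G=\nabla\varphi$, and set
\[
N(G):=\det(A+G)-\det A-\cof A:G .
\]
On the bounded range in question, $|N(G)|\le C|G|^2$ and $|DN(G)|\le C|G|$. The
affine part of the determinant commutes with convolution, so $h=N(G)*p-N(G*p)$.
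Taking $j=0$ and using \eqref{sums}, we get
\begin{equation}\label{hpoint}
|h|+|\nabla h|\le C\mathcal V\quad\text{in }B(0,2).
\end{equation}
As the origin is arbitrary, $|h|\le C\delta^2$ everywhere. For small $\delta_n$ it
follows that \eqref{mass} holds and that $|\xi_t|\le1$.

Next let $0\le j\le m$. Let $\psi$ be smooth and supported in $B':=B(0,2^{j+2})$, with
$|\psi|+2^j|\nabla\psi|\le2^{-jn}$. We claim that
\begin{equation}\label{key}
\Big|\int\psi h\Big|\le C\gamma_j\sigma_j\qquad\text{if }\int\psi=0\ \text{ or }\ j=m .
\end{equation}
With $A=A_j$ we have
\[
\int\psi h=\int(\psi*p-\psi)N(G)+\int\psi\,\big(N(G)-N(G*p)\big)=:T_1+T_2 .
\]
For $k\le j$ we have $|\psi*\omega_{2^k}-\psi|\le C2^{k-j}|B_j|^{-1}1_{B_j}$. Terms
with $k>j$ occur only if $j<m$. Then $\psi$ has mean zero, and
$|\psi*\omega_{2^k}|\le C2^{j-k}|B_k|^{-1}1_{B_k}$. By \eqref{sums},
\[
|T_1|\le C\sigma_j\Big(\sum_{k\le j}\gamma_k2^{k-j}+\sum_{k>j}\gamma_k\big(1+2^{-(k-j)/4}\big)\Big)
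\le C\gamma_j\sigma_j .
\]
To estimate $T_2$, put $G_s:=sG+(1-s)G*p$. By the Piola identity, $DN(G_s)$ is
divergence free. So for every $e\in\R^n$,
\[
T_2=-\int_0^1\!\!\int(\varphi-\varphi*p-e)\cdot DN(G_s)\nabla\psi\md x\md s .
\]
Let $\|g\|:=(|g|^2)_{B'}^{1/2}$. For $k\le j$ we have
\[
\|G*\omega_{2^k}\|\le C\sigma_j^{1/2},\qquad\|\varphi-\varphi*\omega_{2^k}\|\le C2^k\sigma_j^{1/2}.
\]
For $k>j$, \eqref{sums} and the Poincar\'e inequality give
\[
\|G*\omega_{2^k}\|+2^{-j}\inf_e\|\varphi-\varphi*\omega_{2^k}-e\|\le C2^{3(k-j)/8}\sigma_j^{1/2}.
\]
Summing with the weights $\gamma_k$ yields $\|G_s\|\le C\sigma_j^{1/2}$ and
$\inf_e\|\varphi-\varphi*p-e\|\le C2^j\gamma_j\sigma_j^{1/2}$. Hence
$|T_2|\le C\gamma_j\sigma_j$, and \eqref{key} is proved.

\emph{Step 3: the flow.} We have $|X_t(0)|\le t$ and
\[
|\nabla\xi_t|\le\frac Ct\big(|h*(\nabla\zeta)_t|+|h*(\nabla\omega)_t|\big).
\]
Both kernels have mean zero. For $2^{j-1}\le t\le2^j$ and $1\le j\le m$, \eqref{key}
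therefore gives $|\nabla\xi_t(X_t(0))|\le C\gamma_j\sigma_j/t$. For $t\le1$,
\eqref{hpoint} gives $|\nabla\xi_t(X_t(0))|\le C\mathcal V$. By \eqref{sums} and
Gronwall's inequality, and by \eqref{key} with $j=m$,
\[
|\nabla X_T(0)-\mathrm{Id}|\le C\mathcal V,\qquad|f_T(X_T(0))-1|\le C\gamma_m .
\]

\emph{Step 4: the two constraints.} We have $\tilde F=\av F(\nabla X_T(0))^{-1}$ and
$\det\av F=\av d-h(0)$. By \eqref{mass},
\[
\det\tilde F=\Big(1+\frac{\av d-1}{1-h(0)}\Big)f_T(X_T(0)).
\]
With \eqref{small} and \eqref{hpoint} this gives
\begin{equation}\label{det}
\det\tilde F\ge1-C\gamma_m,\qquad\log\det\tilde F\le\log\av d+C\delta^2\mathcal V+C\gamma_m .
\end{equation}
It remains to bound $|\tilde F|$. Since $|\av F^\top\av F-\av H|\le\Var F$, we have
$|\tilde F^\top\tilde F-\av H|\le C\mathcal V$. The bounds on $D\Phi$ and $D^2\Phi$ give
\[
\Phi(\tilde F^\top\tilde F)\le\Phi(\av H)+C\delta\mathcal V
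\le\av{\Phi(H)}-\tfrac14\Var H+C\delta\mathcal V .
\]
Further, $2\log d=|F|^2-\Phi(H)$, so \eqref{small} implies
\[
\log\av d-\av{\log d}\le C\Var(\log d)\le C\delta^2\big(\varrho^2-\av{|F|^2}\big)+C\delta^2\Var H .
\]
We insert these estimates and \eqref{det} into
$|\tilde F|^2=\Phi(\tilde F^\top\tilde F)+2\log\det\tilde F$. By the last inequality in \eqref{rigid},
\[
|\tilde F|^2\le\varrho^2-(1-C\delta^2)\big(\varrho^2-\av{|F|^2}\big)
-\big(\tfrac14-C\delta\big)\Var H+C\gamma_m .
\]
For small $\delta_n$ the right-hand side is at most $\varrho^2+C\gamma_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth} for $n\ge3$]
Fix $m$ with $C\gamma_m\le\eta/2$, where $C$ is the constant in Lemma~\ref{lem:entire}. Put
\[
v(x,r):=r\,(\mathcal Su^r)(x/r),\qquad u^r(x):=u(rx)/r .
\]
The construction involves only convolutions of $u$ and $\det\nabla u$ with smooth,
compactly supported kernels that depend smoothly on $r$, and the flow of a bounded
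smooth field built from them. Hence $v$ is smooth. The construction commutes with
translations and dilations. So the bounds on $\nabla_xv$, $\partial_rv$ and
$(v-u)/r$ reduce to the case $(x,r)=(0,1)$, $u(0)=0$, where they depend only on $m$ and $M$.

For \eqref{good} we pass to entire solutions by compactness, as is also done in
\cite{ckk}. If no $R$ and $\theta$ work, there are $M$-Lipschitz maps $u_i$ with
$u_i(0)=0$, $\int_{B(0,i)}L(\nabla u_i)\to0$ and $L(\nabla\mathcal Su_i(0))>\eta$. A
subsequence converges locally uniformly to a map $u$, and
$\det\nabla u_i\overset{*}{\rightharpoonup}\det\nabla u$. Thus $\nabla u\in K$ a.e.,
and $\mathcal Su_i\to\mathcal Su$ in $C^1_{\rm loc}$. This contradicts Lemma~\ref{lem:entire}.
\end{proof}

\noindent{\bf Open problem.} Does Theorem~\ref{thm:main} hold for $n\ge3$ and all
$\varepsilon,\varrho$? Is the exceptional set in Theorem~\ref{thm:exact} ever nonempty?

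\end{document}
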